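\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\git}{/\!\!/}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Generic Orbits and Milnor Fibers]
{Topology of Generic Orbits and Milnor Fibers for Arbitrary Representations}
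\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational cohomology and the monodromy of the generic orbit
of every representation $V$ of a connected linear algebraic group $G$. For
reductive $G$ we do the same for the general fiber of $V\to V\git G$. No open
orbit is assumed. The answer is governed by the finite group
$W=N_G(T)/Z_G(T)$, where $T$ is a maximal torus of the generic, respectively
principal, isotropy group. We prove that every $W$-invariant polynomial on
the Lie algebra of $T$ is the restriction of a characteristic class of $G$.
Although $W$ need not be a reflection group, we prove that its invariants
always form a complete intersection. Consequently the monodromy on rational
cohomology is finite, and the invariant cohomology is always an exterior
algebra. A natural finite cover of the orbit has an explicit Sullivan model,
and is formal exactly when $W$ is a reflection group. Special cases include
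the principal orbits of all real representations of compact connected groups,
and the Milnor fibers of arbitrary unions of components of exceptional orbit
hypersurfaces of reductive groups.
\end{abstract}
\maketitle

\section*{Introduction}

Damon \cite{D} computed the topology of certain highly nonisolated
hypersurface singularities by recognizing their global Milnor fibers as
orbits of algebraic groups. His hypersurfaces are the complements of open
orbits in representations. He treated the three families of determinantal
hypersurfaces and the representations with $\dim G=\dim V$, extending
\cite{GMNS} and \cite{DP}. In each case the part of the rational cohomology
of the Milnor fiber fixed by the monodromy turned out to be an exterior
algebra. The determinantal cases have since been studied further by
L\H{o}rincz--Raicu \cite{LoR} and Seade--Verjovsky \cite{SV}. These
calculations start from an explicitly known, or finite, isotropy group.

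We show that Damon's exterior algebras are instances of a theorem about all
representations. Let $V$ be any representation of a connected linear
algebraic group $G$. Two spaces generalize his Milnor fibers. One is the
generic orbit. The other, for reductive $G$, is the general fiber of the
quotient map $\pi:V\to V\git G$, which plays the role of a global Milnor fiber
for the null cone $\pi^{-1}(\pi(0))$. Each has the homotopy type of a
homogeneous space $G/H$, and each varies in a family which has a monodromy.

Let $T$ be a maximal torus of $H$, with Lie algebra $\ft$, and put
$W=N_G(T)/Z_G(T)$. Our main result (Theorems \ref{res} and \ref{ci}) is that in
both situations
\[
 H^*(BG;\Q)\longrightarrow \Q[\ft]^W\ \text{ is onto, and }\
 \Q[\ft]^W\ \text{ is a complete intersection.}
\]
For the adjoint representation this reduces to Chevalley's theorems. In
general $\Q[\ft]^W$ is not a polynomial ring. We deduce the cohomology of
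$G/H$ with its monodromy action, and show that the invariant part is an
exterior algebra on $\rank G-\dim T$ generators (Theorems \ref{model} and
\ref{mono}). Borel's description \cite{Bo} of the cohomology of a flag
manifold and Damon's rational calculations are special cases of one formula.

There is no list of all representations and their isotropy groups from which
to compute. We proceed instead by:
\begin{itemize}
\item[i)] reading the monodromy from the fixed set of $T$, which is
irreducible because the action is linear;
\item[ii)] proving surjectivity by an argument with weights in equivariant
cohomology;
\item[iii)] showing that the complete intersection property passes through
extensions of representations, by a result on real finite groups; and
\item[iv)] reducing to irreducible representations with solvable generic
isotropy algebra, which are controlled by an inequality on indices.
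\end{itemize}
Only iv) uses classification, namely the tables of \cite{AVE} and \cite{E} for
simple groups. Passing to fixed sets is in the spirit of Luna--Richardson
\cite{LR}, and castling and induction through isotropy groups are familiar
from Sato--Kimura \cite{SK}. The analogous restriction map for intersections
of reflecting hyperplanes was studied by Richardson and by Douglass--R\"ohrle
\cite{DR}; there it can fail to be onto.

In \S\ref{S5} we return to hypersurfaces. For reductive groups we obtain the
Milnor fiber, complement and link of any union of codimension one components
of the exceptional orbit variety, even though the Milnor fiber need no longer
be an orbit. Cohomology has rational coefficients throughout, and we make no
claims about torsion.

\section{Generic Tori and the Restriction Theorem}\label{S1}

Let $G$ be a connected complex linear algebraic group, with maximal torus
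$T_G$ and Weyl group $W_G$. The ring
\[
R=H^*(BG)=\Q[\ft_G]^{W_G}
\]
is a polynomial ring on $\rank G$ generators. A polynomial of degree $d$ has
cohomological degree $2d$.

\subsection*{Two Classes of $G$-Varieties}
We consider smooth irreducible $G$-varieties $X$ of the following two kinds.
\begin{itemize}
\item[(A)] $X$ is an affine space on which $G$ acts by affine
transformations. This includes every representation.
\item[(B)] $G$ is reductive, $V$ is a representation, $S\subset V\git G$ is the
principal stratum, and $X$ is the union of the closed orbits in
$\pi^{-1}(S)$.
\end{itemize}
In case (B) we use Luna's slice theorem \cite{L1}. It says that
$\pi^{-1}(S)\to S$ is an \'etale locally trivial $G$-fibration with fiber
$G\times_HQ$. Here $H$ is the principal isotropy group, which is reductive,
and $Q$ is an $H$-module with $\C[Q]^H=\C$. The variety $X$ is the subbundle
with fiber $G/H$. Thus the orbits in $X$ are deformation retracts of the
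general fibers of $\pi$.

Fix a countable algebraically closed field $k_0\subset\C$ over which all the
data are defined. A point of an irreducible $k_0$-variety is \emph{generic} if
it lies in no proper closed subvariety defined over $k_0$. The group
$\operatorname{Aut}(\C/k_0)$ is transitive on the generic points, and it
preserves every subtorus of $T_G$. Hence the following definition does not
depend, up to conjugacy, on $x$ or on $k_0$.

\begin{Definition}
The \emph{generic torus} of $X$ is a subtorus $T\subset T_G$ conjugate to a
maximal torus of $G_x$, for generic $x\in X$. We write
\[
N=N_G(T),\qquad L=Z_G(T)=N^0,\qquad W=N/L,\qquad r=\dim T.
\]
\end{Definition}

The finite group $W$ acts faithfully on the cocharacter lattice of $T$, and
so on its real span $\ft_\R$. It is the group of transformations of $\ft$
induced by the stabilizer of $\ft$ in $W_G$.

\begin{Lemma}\label{basic}
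In both cases (A) and (B) the following hold.
\begin{itemize}
\item[i)] $X^T$ is irreducible, and $G\times X^T\to X$ is dominant. For generic
$y\in X^T$, the torus $T$ is maximal in $H=G_y$, and
\begin{equation}\label{tangent}
T_yX=\fg\cdot y+T_y(X^T).
\end{equation}
\item[ii)] The Weyl group $W_H$ of $(H^0,T)$ is normal in $W$. There is a
cocharacter $\lambda$ of $T$ whose stabilizer $\Gamma=W_\lambda$ satisfies
$W=W_H\rtimes\Gamma$.
\item[iii)] The varieties $\ft/W$ and $\ft/\Gamma$ are isomorphic (without
regard to gradings).
\end{itemize}
\end{Lemma}

\begin{proof}
i) In case (A), $X^T$ is an affine subspace. In case (B), the inclusion
$X^T\subset V^T\cap\pi^{-1}(S)$ is a map of bundles over $S$ which is a
homotopy equivalence on fibers. So the smooth variety $X^T$ is connected.
The set $G\cdot X^T$ contains a generic point of $X$, which gives dominance.
Hence $y$ is $G$-conjugate to a generic point of $X$, and generic smoothness
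gives (\ref{tangent}).

ii) Applying $\operatorname{Aut}(\C/k_0)$ shows that the subgroup
$W_H\subset W$ is the same for all generic $y$. Since $N(k_0)$ maps onto $W$
and preserves the set of generic points, $W_H$ is normal. So $W$ permutes the
chambers of $W_H$ in $\ft_\R$. Let $\Gamma$ be the stabilizer of one chamber,
and let $\lambda$ be the sum of the $\Gamma$-translates of a cocharacter in its
interior.

iii) Choose generators of the polynomial ring $\C[\ft]^{W_H}$ which span a
$\Gamma$-stable subspace. Then $M=\ft/W_H$ is a linear representation of
$\Gamma$. The equivariant map $\ft\to M$ is \'etale at the fixed point
$\lambda$, so its differential there is an isomorphism of $\Gamma$-modules.
Hence $\ft/W=M/\Gamma\simeq\ft/\Gamma$.
\end{proof}

From now on $H$ denotes $G_y$ as in i). For a cocharacter $\lambda$ of $T$,
let $G^\lambda$ be its centralizer in $G$, which is connected.

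\begin{Lemma}\label{levi}
Let $\lambda$ be any cocharacter of $T$. Replace $(G,X)$ by
$(G^\lambda,X^\lambda)$ in case (A), or $(G,V)$ by $(G^\lambda,V^\lambda)$ in
case (B). Then $T$ is still the generic torus, and $W$ is replaced by
$W_\lambda$.
\end{Lemma}

\begin{proof}
Only the claim about $T$ needs proof. In case (A), taking $\lambda$-invariants
in (\ref{tangent}) shows that $G^\lambda\times X^T\to X^\lambda$ is dominant,
and $T$ is maximal in $(G^\lambda)_y$.

In case (B) we use Luna's criterion \cite{L2}: for $v\in V^\lambda$, the orbit
$Gv$ is closed if and only if $G^\lambda v$ is closed. So $G^\lambda y$ is
closed, and the principal isotropy group $H'$ of $(G^\lambda,V^\lambda)$ is
conjugate in $G^\lambda$ to a subgroup of $H^\lambda$. On the other hand, a
general closed $G^\lambda$-orbit lies in $\pi^{-1}(S)$, and hence in $X$. So
$H'$ is the centralizer of a cocharacter in a conjugate of $H$, and has rank
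$r$. Thus $T$ is conjugate in $G^\lambda$ to a maximal torus of $H'$.
\end{proof}

\subsection*{The Restriction Theorem}
Consider the map $\nu:G\times_NX^T\to X$. Its fiber over $x$ is the set of
conjugates of $T$ contained in $G_x$. By Verdier \cite{V}, $\nu$ is a
topologically locally trivial fibration over a dense Zariski open set
$\Omega$, which we may take to be $G$-stable. Its fiber there is the variety
of maximal tori of $H^0$, which has the rational cohomology of a point
\cite{Bo}. Therefore
\begin{equation}\label{nu}
\nu^*:H^*_G(\Omega)\ \xrightarrow{\ \simeq\ }\
H^*_G(G\times_N\Omega^T)=H^*_N(\Omega^T).
\end{equation}

\begin{Thm}\label{res}
In both cases (A) and (B), the restriction map $R\to\Q[\ft]^W$ is surjective.
Equivalently, $\ft/W\to\ft_G/W_G$ is a closed embedding.
\end{Thm}

\begin{proof}
We compute equivariant cohomology with smooth algebraic approximations to the
Borel construction, so that it carries mixed Hodge structures. For a smooth
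variety, call a class of degree $k$ \emph{pure} if it has weight $\le k$. By
Deligne \cite[3.2.17]{De}, the pure classes are those which extend to any
smooth compactification.

Every pure class in $H^*_G(\Omega)$ comes from $R$. In case (A), it extends to
$H^*_G(X)=R$. In case (B), $\Omega=X\cap\pi^{-1}(S')$ with $S'$ open in $S$.
Restriction is then an isomorphism of mixed Hodge structures from
$H^*_G(\pi^{-1}(S'))$ to $H^*_G(\Omega)$, and a pure class extends to
$H^*_G(V)=R$.

Since $T$ is central in $L$, some nonzero multiple of each character of $T$
extends to $L$. Thus $H^*(BL)\to\Q[\ft]$ is onto. Taking $W$-invariants,
$H^*(BN)\to\Q[\ft]^W$ is onto. Given $a\in\Q[\ft]^W$, lift it to
$\tilde a\in H^*(BN)$. This class is pure, because $H^*(BN)$ embeds in
$H^*(BT_G)$. By (\ref{nu}), its image in $H^*_N(\Omega^T)$ is the image of some
$c\in R$. Restricting to $H^*_T(\{y\})=\Q[\ft]$, for $y\in\Omega^T$, gives
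$c|_\ft=a$.
\end{proof}

\section{Complete Intersection Quotients by Real Finite Groups}\label{S2}

In this section $\ft$ is the complexification of a real vector space
$\ft_\R$. An element of $GL(\ft_\R)$ of finite order is a \emph{reflection},
respectively a \emph{rotation}, if its fixed space has codimension one,
respectively two. We use two known facts about a finite group
$\Gamma$ acting linearly on a complex vector space $M$, with $M/\Gamma$ a
complete intersection.
\begin{itemize}
\item[(F1)] $\Gamma$ is generated by elements $\gamma$ with
$\rank(\gamma-1)\le2$. This is the theorem of Kac and Watanabe \cite{KW}.
\item[(F2)] For each submodule $M'\subset M$, the quotient $M'/\Gamma$ is a
complete intersection.
\end{itemize}
For (F2), note that $\C[M']^\Gamma$ is a graded algebra retract of
$\C[M]^\Gamma$. Complete intersections are characterized by the vanishing of
a functor, the degree $3$ part of the homotopy Lie algebra
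\cite[\S\S7.3, 10.2]{Av}, so the property passes to retracts.

We begin with a variant of Stanley's description of relative invariants
\cite{St}.

\begin{Lemma}\label{sign}
Let $W'\subset GL(\ft_\R)$ be finite, and let $\chi:W'\to\{\pm1\}$ be a
nontrivial character with kernel $W$. Suppose that $W'$ is generated by
reflections together with rotations belonging to $W$. Then
\[
\C[\ft]^W=\C[\ft]^{W'}\oplus\C[\ft]^{W'}\delta
\]
for a homogeneous polynomial $\delta$ which transforms by $\chi$.
\end{Lemma}

\begin{proof}
Let $\delta$ be the product of equations for the mirrors of those reflections
$s\in W'$ with $\chi(s)=-1$. It divides every polynomial transforming by
$\chi$, and it transforms by some character $\chi'$. It suffices to show that
$\chi'=\chi$.

If an element fixes a point at which a relative invariant is nonzero, then it
fixes that relative invariant. Apply this to a reflection $s$, and to $\delta$
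with the equation of the mirror of $s$ removed if it occurs. We get
$\chi'(s)=\chi(s)$. Now let $w\in W$ be a rotation. If its fixed space lies in
the mirror of a reflection $s\in W'$, then $sw$ is a reflection, so
$\chi'(w)=\chi(w)$. Otherwise $\delta$ does not vanish identically on that
fixed space, so $\chi'(w)=1=\chi(w)$.
\end{proof}

\begin{Corollary}\label{small}
If $W$ has index at most two in a real reflection group, then $\ft/W$ is
smooth or a hypersurface. This applies to every finite
$W\subset GL(\ft_\R)$ when $\dim\ft\le2$. \qed
\end{Corollary}

The next lemma is where the reality of the groups is essential.

\begin{Lemma}\label{relations}
Let $W\subset GL(\ft_\R)$ be finite, and suppose that $A=\C[\ft]^W$ is a
complete intersection. Let $\gamma\in GL(\ft_\R)$ have finite order and
normalize $W$. Write $A=P/I$ for a minimal graded $\gamma$-equivariant
presentation, with $\fm$ the irrelevant ideal of the polynomial ring $P$. If
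$\rank(\gamma-1)\le2$ on $\fm/\fm^2$, then $\gamma$ acts trivially on
$I/\fm I$.
\end{Lemma}

\begin{proof}
Choose generators and minimal relations which are eigenvectors of $\gamma$.
Let the generators have degrees $d_i$ and eigenvalues $\varepsilon_i$, and
the relations degrees $e_j$ and eigenvalues $\eta_j$. Let $a\le2$ be the
number of $\varepsilon_i\ne1$, and $b$ the number of $\eta_j\ne1$. We compute
the graded trace of $\gamma$ on $A$ by the Koszul resolution and by Molien's
formula:
\begin{equation}\label{molien}
\frac{\prod_j(1-\eta_jq^{e_j})}{\prod_i(1-\varepsilon_iq^{d_i})}
=\frac1{|W|}\sum_{w\in W}\frac1{\det(1-q\gamma w)} .
\end{equation}
The left side has a pole of order $\dim\ft-a+b$ at $q=1$. Each $\gamma w$ is
real and of finite order, so each term on the right is positive for $0<q<1$.
Hence the poles of these terms cannot cancel, and
\[
a-b=\min_{w\in W}\rank(\gamma w-1).
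\]
Suppose $b>0$. Then $\gamma\notin W$, so the minimum is positive. This forces
$a=2$ and $b=1$, and $\gamma W$ contains a reflection $s$. By (F1), Lemma
\ref{sign} applies to $W'=W\cup sW$. So $A$ is generated by $\gamma$-invariant
elements and one further element $\delta$. This gives $a\le1$, a
contradiction.
\end{proof}

\begin{Proposition}\label{ext}
Let a finite group $\Gamma$ act linearly on a positively graded vector space
$M$, preserving the grading, with $M/\Gamma$ a complete intersection. Let
$Y\subset M$ be a $\Gamma$-stable graded closed subvariety. Suppose that
$Y\simeq\ft/W$ as a graded variety, for a finite $W\subset GL(\ft_\R)$, and that
each element of $\Gamma$ acts on $Y$ through an element of $GL(\ft_\R)$ of
finite order normalizing $W$. If $Y$ is a complete intersection, then so is
$Y/\Gamma$.
\end{Proposition}

\begin{proof}
The Zariski tangent space $M'$ of $Y$ at $0$ is a submodule of $M$, and there
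is a graded equivariant embedding $Y\subset M'$. Let $I$ be its ideal. By
(F1), $\Gamma$ is generated by elements with $\rank(\gamma-1)\le2$ on $M'$. By
Lemma \ref{relations}, it acts trivially on $I/\fm I$. Averaging, we find
that $I$ is generated by $\dim M'-\dim Y$ invariant polynomials. These also
generate the ideal of $Y/\Gamma$ in $M'/\Gamma$, and $M'/\Gamma$ is a complete
intersection by (F2).
\end{proof}

\section{Structure of the Ring of Invariants}\label{S3}

\begin{Thm}\label{ci}
In both cases (A) and (B), the ring $\Q[\ft]^W$ is a complete intersection.
The groups $W$ and $\Gamma$ are generated by reflections and rotations of
$\ft_\R$.
\end{Thm}

The second assertion follows from the first by (F1) and Lemma \ref{basic}
iii). The first may be checked over $\C$. Before proving it we recall the
facts we need on simple groups.

\subsection*{Representations of Small Index}
The \emph{index} of a representation of a simple Lie algebra is the ratio of
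its trace form to the Killing form. Call a representation \emph{standard} if,
up to isogeny and automorphism, it is the action on $\C^n$ of $SL_n$
($n\ge2$), $Sp_n$ ($n\ge4$ even) or $SO_n$ ($n\ge5$). These have indices
\[
\frac1{2n},\qquad \frac1{n+2},\qquad \frac1{n-2}.
\]
We take two statements from the tables of Andreev--Vinberg--Elashvili
\cite{AVE} and Elashvili \cite{E}.
\begin{itemize}
\item[(T1)] If an irreducible representation of a simple group has nonzero
solvable generic isotropy algebra, then it is the adjoint representation or
the action of $SL_2$ on $\C^2$.
\item[(T2)] The nontrivial, nonstandard irreducible representations $V_1$ of
index at most $1/2$ are those of Table \ref{tab1}, up to automorphism. The
table also gives the generic isotropy algebra of $V_1^{\oplus k}$, for each
$k\ge2$ for which this sum has index at most $1$.
\end{itemize}

\begin{table}[h]
\begin{tabular}{|l|c|c|l|}
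\hline
Group & $V_1$ & Index & Isotropy for $k=2,3,\dots$\\
\hline
$SL_n$, $n\ge7$ odd & $\Lambda^2$ & $(n-2)/2n$ & open orbit\\
$SL_n$, $n\ge8$ even & $\Lambda^2$ & $(n-2)/2n$ & $\frac n2A_1$\\
$SL_5$ & $\Lambda^2$ & $3/10$ & open orbit,\ \ $0$\\
$SL_6$ & $\Lambda^2$ & $1/3$ & $3A_1$,\ \ $T_1$\\
$SL_6$ & $\Lambda^3$ & $1/2$ & $T_2$\\
$Sp_6$ & $\Lambda^2_0$ & $1/2$ & $T_1$\\
$Spin_7$ & $8$ & $1/5$ & $A_2$,\ \ $A_1$,\ \ $0$,\ \ $0$\\
$Spin_9$ & $16$ & $2/7$ & $A_2$,\ \ $0$\\
$Spin_{10}$ & $16$ & $1/4$ & $\mathrm G_2$,\ \ $A_1$,\ \ $0$\\
$Spin_{11}$ & $32$ & $4/9$ & $0$\\
$Spin_{12}$ & $32$ & $2/5$ & $3A_1$\\
$\mathrm G_2$ & $7$ & $1/4$ & $A_1$,\ \ $0$,\ \ $0$\\
$F_4$ & $26$ & $1/3$ & $A_2$,\ \ $0$\\
$E_6$ & $27$ & $1/4$ & $D_4$,\ \ $A_2$,\ \ $0$\\
$E_7$ & $56$ & $1/3$ & $D_4$,\ \ $0$\\
\hline
\end{tabular}
\smallskip
\caption{Nonstandard irreducible representations of index at most $1/2$.
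Here $T_j$ denotes a toral algebra of dimension $j$. When the sum
$V_1^{\oplus k}$ has an open orbit we record only that fact.}
\label{tab1}
\end{table}

\subsection*{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{ci} in case (A)]
We use induction on $(\dim G,\dim X)$, ordered lexicographically. If $X$ is a
point then $W=W_G$, and there is nothing to prove.

\smallskip
\emph{Step 1: Reduction to solvable isotropy.}
Suppose $W_H\ne1$, and take $\lambda$ as in Lemma \ref{basic} ii). Then
$G^\lambda\ne G$. By Lemma \ref{levi} and induction, $\ft/\Gamma$ is a complete
intersection. By Lemma \ref{basic} iii), so is $\ft/W$.

Next suppose that $W$ fixes a cocharacter $\lambda\ne0$. Lemma \ref{levi} and
induction, applied to $G^\lambda/\lambda(\C^*)$ acting on $X^\lambda$, show
that $(\ft/\C\lambda)/W$ is a complete intersection. Its product with a line
is $\ft/W$. Hence we may assume that
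\begin{equation}\label{solv}
H^0\text{ is solvable},\qquad \ft^W=0.
\end{equation}

\smallskip
\emph{Step 2: Extensions.}
Suppose that the module of translations of $X$ has a proper nonzero
submodule. Dividing by it gives an equivariant affine map $X\to X_1$. Let
$T_1$, $W_1$ and $\Gamma_1$ be the data of $(G,X_1)$. Take a generic point
$y_1\in X_1^{T_1}$, put $H_1=G_{y_1}^0$, and let $X_2$ be the fiber over $y_1$.
A point of $X_2$ which is generic over $k_0(y_1)$ is $G$-conjugate to a
generic point of $X$. So we may take $T\subset T_1$ to be the generic torus of
$(H_1,X_2)$. Put $W_2=N_{H_1}(T)/Z_{H_1}(T)$.

Let $M=\ft_1/W_{H_1}$, and let $Y$ be the image of $\ft$ in $M$. Theorem
\ref{res} for $(H_1,X_2)$ gives $Y\simeq\ft/W_2$. By induction, both $Y$ and
$M/\Gamma_1=\ft_1/W_1$ are complete intersections.

The $W_{H_1}$-orbit of the subtorus $T\subset T_1$ is determined by $y_1$. As
in the proof of Lemma \ref{basic} ii), it is the same for all generic $y_1$,
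and is therefore stable under $W_1$. Thus $Y$ is $\Gamma_1$-stable, and each
coset of $W_{H_1}$ in $W_1$ contains an element which preserves $\ft$. Such an
element normalizes $W_2$. By Proposition \ref{ext}, $Y/\Gamma_1$ is a complete
intersection. By Theorem \ref{res} for $(G,X_1)$, this quotient is the image
of $\ft$ in $\ft_G/W_G$. By Theorem \ref{res} for $(G,X)$, that image is
$\ft/W$.

\smallskip
\emph{Step 3: Reduction to semisimple groups.}
We may now assume that the module of translations is irreducible. The
unipotent radical of $G$ then acts by translations, either transitively or
trivially. In the first case $T=T_G$, since $T_G$ has a fixed point, and
$W=W_G$. In the second case we may divide by the radical, and the resulting
reductive group has a fixed point. So $X=V$ is an irreducible representation
of a reductive group. Since $\ft^W=0$, all characters of $G$ are trivial on
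$T$. We may therefore replace $G$ by its derived group without changing
$(\ft,W)$.

Up to isogeny, $G=\prod G_i$ with each $G_i$ simple, and $V=\bigotimes V_i$.
No $V_i$ is trivial, by (\ref{solv}). If $G$ is simple, (T1) shows that $r=0$
or $W=W_G$. So assume that there are at least two factors. Put
\[
n_i=\dim V_i,\qquad k_i=\dim V/n_i\ \ge2,\qquad
\ell_i=k_i\cdot\operatorname{index}(V_i).
\]
We use the argument of \cite{AVE}. By (\ref{tangent}), the nonzero weights of
$T$ on $V$ occur, with at least the same multiplicities, in $\fg$. Writing
$\kappa_i$ for the Killing form of $\fg_i$, we obtain
\begin{equation}\label{index}
\sum_i(\ell_i-1)\,\kappa_i(\xi_i,\xi_i)\le0
\qquad\text{for all }\xi=(\xi_i)\in\ft_\R .
\end{equation}

\smallskip
\emph{Step 4: Some $\ell_i$ is less than $1$.}
Say $\ell_1<1$. Write $G=G_1\times G'$ and $V=V_1\otimes U$, with $n=n_1$ and
$k=k_1=\dim U$. Since $H^0$ is solvable, $H$ does not map onto $G'$.

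Suppose $V_1$ is nonstandard. Then $G_1$ has no open orbit in $V$, for
otherwise $H$ would map onto $G'$. By Table \ref{tab1}, the Lie algebra of
$H\cap G_1$ is semisimple, hence zero. So $T$ maps to $G'\subset SL(U)$ with
finite kernel. The table gives $k\le3$, except for $Spin_7$ with $k=4$. In
that case $T$ preserves the nondegenerate quadratic form on $U^*$ induced by
$y:U^*\to V_1$. In all cases $r\le2$, and Corollary \ref{small} applies.

If $V_1$ is standard for $SO_n$, then $k\le n-3$. So $H$ contains $SO_3$,
contrary to (\ref{solv}).

Suppose $V_1$ is standard for $SL_n$, so that $k<2n$. If $k\le n$, then $H$
maps onto $G'$. Hence $n<k<2n$, and we use castling \cite{SK}. View $V$ as
$\Hom(\C^n,U)$, and let $E$ be the image of a generic point. Compare $V$ with
the representation $\Hom(U,\C^{k-n})$ of the smaller group
$SL_{k-n}\times G'$, at a map with kernel $E$. Both isotropy groups project
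isomorphically onto
\[
\{g\in G': gE=E,\ \det(g|_E)=1\}.
\]
Let $T'$ be a maximal torus of this group. An element of $N_{G'}(T')$ lifts to
the normalizer of the first generic torus if and only if it preserves the
isomorphism class of the $T'$-module $E$. It lifts to the normalizer of the
second if and only if it preserves the class of $U/E$. These conditions are
equivalent. So both representations have the same $(\ft,W)$, and induction
applies.

Suppose $V_1$ is standard for $Sp_n$, so that $k\le n+1$. If $k\le n-2$, then
$H$ contains $SL_2$. Hence $|k-n|\le1$. Pulling back the symplectic form
defines a dominant map $V=\Hom(U^*,\C^n)\to\Lambda^2U$. By Witt's theorem, $H$
maps onto the generic isotropy group of $(G',\Lambda^2U)$, with unipotent
kernel. So $T$ projects isomorphically onto the generic torus $T'$ of that
representation. If $k$ is odd, $T'$ acts on the kernel of the generic
alternating form by the character $\det U^*$, which is trivial. Thus in all
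three cases the $T'$-module $\C^n$ differs from $U^*$ only by trivial
summands, and its class is preserved by $N_{G'}(T')$. Isomorphic symplectic
representations of a torus are conjugate under $Sp_n$, so every element of
$N_{G'}(T')$ lifts to $N$. Hence $(G',\Lambda^2U)$ has the same $(\ft,W)$, and
induction applies.

\smallskip
\emph{Step 5: All $\ell_i$ are at least $1$.}
By (\ref{index}), $T$ lies in the product of the factors with $\ell_i=1$. Such
a factor is one of
\[
SL_n\ \ (k_i=2n),\qquad Sp_n\ \ (k_i=n+2),\qquad SO_n\ \ (k_i=n-2),
\]
or it is nonstandard, with $(n_i,k_i)$ one of
\begin{equation}\label{pairs}
(15,3),\ (20,2),\ (14,2),\ (8,5),\ (16,4),\ (7,4),\ (26,3),\ (27,4),\ (56,3).
\end{equation}
Suppose there is at most one such factor. Its generic isotropy group on $V$
has rank $0$ for $SL_n$ and $Sp_n$, rank $1$ for $SO_n$, and rank at most $2$
otherwise, by Table \ref{tab1}. So $r\le2$, and Corollary \ref{small} applies.

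Otherwise, say $\ell_1=\ell_2=1$ and $n=n_1\le n_2$. Write $k_1=n_2e$. Since
$k_1\ge n$, the first factor is standard for $SL_n$ or $Sp_n$, and
$k_1\le2n$.

If $e\ge2$, then $e=2$ and $n_2=n$. So $G=SL_n\times SL_n\times SL_2$, acting
on pencils of $n\times n$ matrices. For $n=2$ there is no zero weight of
$T_G$, so $r\le2$. For $n\ge3$, a generic pencil is diagonalizable, and its
determinant has finite isotropy group in $SL_2$. So $T$ is a diagonally
embedded maximal torus of $SL_n$, and $W$ is the reflection group $S_n$.

If $e=1$, then $k_2=n$ and $n_2\in\{2n,n+2\}$. No pair in (\ref{pairs}) has
this form. The only possibility is $G=Sp_{2m}\times SO_{2m+2}$, with $n=2m$.
A generic map $\C^{2m}\to\C^{2m+2}$ pulls back the quadratic form to a generic
element of $S^2\C^{2m}\simeq\mathfrak{sp}_{2m}$. Hence
$T=(\C^*)^m\times SO_2$, which projects isomorphically onto a maximal torus of
$SO_{2m+2}$. Therefore
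\[
W=\bigl(W(B_m)\times W(B_1)\bigr)\cap W(D_{m+1}).
\]
This has index two in a reflection group, and Corollary \ref{small} completes
the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci} in case (B)]
We use induction on $\dim G+\dim V$. If $W_H\ne1$, we conclude by Lemmas
\ref{levi} and \ref{basic} as in Step 1. Otherwise $H^0=T$, since $H$ is
reductive. If $Q=0$, generic orbits in $V$ are closed and case (A) applies.

Suppose $Q\ne0$. Since $\C[Q]^T=\C$, some cocharacter $\lambda$ of $T$ is
positive on all weights of $Q$. As a $T$-module, $V$ is the sum of
$\fg/\ft$, $Q$ and a trivial module. So the set of weights of $Q$ is
$W$-stable, and we may take $\lambda$ to be fixed by $W$. Then
$V^\lambda\ne V$ and $W_\lambda=W$. Lemma \ref{levi} and induction finish the
proof.
\end{proof}

\section{Topology of Generic Orbits and of General Fibers}\label{S4}

We keep the notation of \S\ref{S1}. Thus $G/H$ is the generic orbit in case
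(A), and is a deformation retract of the general fiber of $\pi$ in case (B).
Put
\[
A=\Q[\ft]^W\ \subset\ B=\Q[\ft]^{W_H},\qquad n=\rank G.
\]
Let $a_1,\dots,a_s$ be minimal homogeneous generators of $A$. By Theorem
\ref{res}, we can choose homogeneous generators $c_1,\dots,c_n$ of $R$ with
\begin{equation}\label{gens}
c_i|_\ft=a_i\quad(i\le s),\qquad c_i|_\ft=0\quad(i>s).
\end{equation}
Let $d_i=\deg c_i$, and let $u_i$ be a generator of cohomological degree
$2d_i-1$. Form the Koszul algebra
\[
\cK=B\otimes\Lambda\langle u_1,\dots,u_s\rangle,\qquad du_i=a_i .
\]
It depends only on the finite linear groups $W_H\subset W$. The group
$\Gamma\simeq W/W_H$ acts on it through $B$.

\begin{Thm}\label{model}
In both cases (A) and (B), the finite cover $G/H^0$ of $G/H$ has the Sullivan
model
\[
\cK\otimes\Lambda\langle u_{s+1},\dots,u_n\rangle,\qquad du_i=0\quad(i>s).
\]
It is formal if and only if $W$ is generated by reflections. In that case
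$s=r$ and
\[
H^*(G/H^0)\simeq B/(a_1,\dots,a_r)\otimes
\Lambda\langle u_{r+1},\dots,u_n\rangle .
\]
\end{Thm}

After shrinking $\Omega$, the groups $G_x$ form a smooth group scheme over
it, and the spaces $G/G_x^0$ and $G/G_x$ form locally trivial families. By
\emph{monodromy} we mean the action of $\pi_1(\Omega)$ on their cohomology.
In case (B), $\pi_1(\Omega)\to\pi_1(S)$ is onto, so for $G/H$ this is the
monodromy of the fibration $\pi$ over $S$.

\begin{Thm}\label{mono}
In both cases (A) and (B) the following hold.
\begin{itemize}
\item[i)] There is an isomorphism of graded vector spaces
\[
H^*(G/H^0)\simeq H^*(\cK)\otimes\Lambda\langle u_{s+1},\dots,u_n\rangle
\]
under which the monodromy group is the image of $\Gamma$, acting on the first
factor. The subspace $H^*(G/H)$ consists of the invariants of the image of
$N_H(T)$ in $\Gamma$.
\item[ii)] The monodromy invariant subalgebras of $H^*(G/H)$ and $H^*(G/H^0)$
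coincide, and form an exterior algebra on $n-r$ generators. Their degrees
$2e_j-1$ are determined by
\begin{equation}\label{degrees}
\prod_{j=1}^{n-r}(1-q^{e_j})=
\prod_{i=1}^n(1-q^{d_i})\cdot\frac1{|W|}\sum_{w\in W}\frac1{\det(1-qw)} .
\end{equation}
\end{itemize}
\end{Thm}

\begin{Remark}
Let a compact connected group $K$ act linearly on a real vector space. That
space contains generic points of its complexification, and the complex orbit
of such a point retracts onto its $K$-orbit. So the theorems describe the
principal orbits of all real representations of $K$.
\end{Remark}

\begin{Example}\label{ex}
Table \ref{tab2} lists five cases, in all of which the generic orbits are
closed. The first row gives the coinvariant algebra of the Weyl group. The
second gives Damon's result for symmetric determinants of even size. His
additional module generator is the Pfaffian in $B$, on which
$\Gamma=\Z/2$ acts by a sign.

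In the other rows $W$ is not a reflection group and $\ft/W$ is a singular
hypersurface. So ``complete intersection'' cannot be improved to ``polynomial
ring'' in Theorem \ref{ci}. The third row is the Milnor fiber
$SL_6/(SL_3\times SL_3)$ of a quartic. Here $A$ has generators of degrees
$2,\dots,6$ and one relation of degree $10$. The cohomology lies in degrees
$0,4,6,13,15,19$, and its invariant part is that of $S^{19}$. This space is a
classical nonformal example \cite{GHV}. For other nonformal Milnor fibers
see \cite{FB} and \cite{Su}.
\end{Example}

\begin{table}[h]
\small
\begin{tabular}{|l|l|l|l|}
\hline
$G$, \ $V$ & $H^0$ & $W$ & Degrees $2e_j-1$\\
\hline
reductive, \ $\fg$ & $T_G$ & $W_G$ & none\\
\hline
$SL_{2m}$, \ $S^2\C^{2m}$ & $SO_{2m}$ & $W(B_m)$ & $5,9,\dots,4m-3$\\
\hline
$SL_6$, \ $\Lambda^3\C^6$ & $SL_3\times SL_3$ & $S_3\wr S_2$ & $19$\\
\hline
$E_7$, \ $\C^{56}$ & $E_6$ & $W(E_6)\times\{\pm1\}$ & $55$\\
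\hline
$Sp_{2m}\times SO_{2m+2l}$, & $(\C^*)^m\times SO_{2l}$ &
$(W(B_m)\times W(B_l))$ & $4j-1$,\\
$\C^{2m}\otimes\C^{2m+2l}$ & & $\ \cap\,W(D_{m+l})$ & $l<j\le l+m$\\
\hline
\end{tabular}
\smallskip
\caption{The group $W$ and the degrees of the generators of the invariant
cohomology. In the last row $m,l\ge1$, and $V\git G$ has dimension $m$.}
\label{tab2}
\end{table}

\subsection*{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{model}]
We may replace $G$ and $H^0$ by maximal compact subgroups. By Cartan's theorem
\cite{Ca}, \cite{GHV}, a model of $G/H^0$ is
$H^*(BH^0)\otimes\Lambda\langle u_1,\dots,u_n\rangle$, where $du_i$ is the
restriction of $c_i$. Since $H^*(BH^0)=B$, the first claim follows from
(\ref{gens}).

The space $G/H^0$ is formal if and only if the ideal
$J=(a_1,\dots,a_s)\subset B$ can be generated by $r$ elements
(see \cite[Chap.~XI]{GHV} or \cite[\S12]{O}). The $a_i$ generate $J$
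minimally. Indeed, averaging a relation $a_i=\sum_{j\ne i}b_ja_j$ over
$\Gamma$ would make $a_i$ redundant as a generator of $A$. So formality means
that $s=r$. By the theorem of Shephard--Todd and Chevalley, this holds exactly
when $W$ is generated by reflections. The $a_i$ then form a regular sequence
in $B$, which gives the last formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Let $Z=G\times_N\Omega^T$. Its points are the pairs $(x,T')$, where
$x\in\Omega$ and $T'\subset G_x$ is conjugate to $T$. The fibers of
$Z\to\Omega$ are connected, so we may compute the monodromy group over $Z$.

Over $Z$ we also have the family of spaces $G/T'$. It is associated to the
action of $N$ on $G/T$ by conjugation. So its monodromy is given by the
natural action of $W$ on $H^*(G/T)$, through the homomorphism
$\pi_1(Z)\to W$ of the covering $G\times_L\Omega^T\to Z$. This homomorphism is
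onto, because $\Omega^T$ is connected by Lemma \ref{basic}.

The maps $G/T'\to G/G_x^0\to G/G_x$ give maps of local systems on $Z$. At the
point $(y,T)$ they identify
\[
H^*(G/H^0)=H^*(G/T)^{W_H},\qquad H^*(G/H)=H^*(G/T)^{N_H(T)},
\]
again because the variety of maximal tori is rationally acyclic. In both
spaces the monodromy invariants are therefore $H^*(G/T)^W$.

The Eilenberg--Moore spectral sequence of $G/T\to BT\to BG$ is multiplicative
and $W$-equivariant. It degenerates, by Cartan's theorem. Hence the associated
graded algebra of $H^*(G/T)$ is $\Tor^R(\Q[\ft],\Q)$. By (\ref{gens}), its
$W_H$-invariants are
\[
\Tor^R(B,\Q)=H^*(\cK)\otimes\Lambda\langle u_{s+1},\dots,u_n\rangle.
\]
Since representations of $\Gamma$ over $\Q$ are semisimple, this proves i).

The $W$-invariants are $\Tor^R(A,\Q)$. By Theorems \ref{res} and \ref{ci}, $A$
is the quotient of $R$ by a homogeneous regular sequence of length $n-r$. Its
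degrees $e_j$ satisfy (\ref{degrees}), by Molien's formula. Thus
$\Tor^R(A,\Q)$ is an exterior algebra on classes of total degrees $2e_j-1$.
Lifts of these classes to $H^*(G/T)^W$ have odd degree, so they define a
homomorphism from an exterior algebra. It is an isomorphism, because it is
one on associated graded algebras. This proves ii).
\end{proof}

\section{Milnor Fibers, Complements and Links of Hypersurfaces}\label{S5}

Finally, suppose that $G$ has an open orbit in $V$, with complement $\cE$.
Let $\cE'$ be a nonempty union of codimension one components of $\cE$, with
reduced equation $f$. Then $f$ is homogeneous, and is a relative invariant
with some character $\chi$. Let $F=f^{-1}(1)$ be its global Milnor fiber, and
put $G'=(\ker\chi)^0$.

\begin{Corollary}\label{hyp}
Suppose that $\cE'=\cE$, or that $G$ is reductive. Let $H$, $T$ and $W$ be the
data of $(G',V)$, taken in case (A), respectively case (B).
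\begin{itemize}
\item[i)] The Milnor fiber $F$ is homotopy equivalent to $G'/H$. Its
cohomology, and the group generated by the Milnor monodromy, are given by
Theorem \ref{mono}.
\item[ii)] $H^*(V\setminus\cE')$ is an exterior algebra on a generator of
degree $1$ and generators of the degrees $2e_j-1$ given by (\ref{degrees}) for
$G'$.
\item[iii)] Let $D$ be the top degree of this algebra. As a graded vector
space, the reduced cohomology of the link of $\cE'$ is this algebra with its
top degree removed, shifted up by $2\dim V-2-D$.
\end{itemize}
\end{Corollary}

\begin{proof}
If $\cE'=\cE$, then the nonzero fibers of $f$ are $G'$-orbits, by
\cite[\S2]{D}. Suppose instead that $G$ is reductive. Then $\C[V]^{G'}$ is
spanned by relative invariants of $G$ whose characters are rational multiples
of $\chi$. Since there is an open orbit, a relative invariant is determined up
to a scalar by its character. As $f$ is reduced, it follows that
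$\C[V]^{G'}=\C[f]$. So $f$ is the quotient map. In both cases the family of
Theorem \ref{mono} is, up to homotopy, the pullback of the Milnor fibration
under $f:\Omega\to\C^*$, and this map is onto on fundamental groups. This
proves i).

For ii), let $d=\deg f$. Then $V\setminus\cE'=(\C^*\times F)/\mu_d$, where
$\mu_d$ acts on $F$ by the monodromy. So
$H^*(V\setminus\cE')=H^*(\C^*)\otimes H^*(F)^{\mu_d}$, and Theorem \ref{mono}
ii) applies.

For iii), Alexander duality identifies the reduced cohomology of the link in
degree $j$ with $\widetilde H_{2\dim V-2-j}(V\setminus\cE')$, as in
\cite[\S1]{D}. The Betti numbers of an exterior algebra are symmetric about
$D/2$, which gives the stated form.
\end{proof}

\end{document}
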